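# A short proof of Patie's refined factorization of the exponential law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patie proved that a standard exponential variable is the ratio of the exponential functional of a subordinator and that of a suitable independent spectrally negative Lévy process. His proof rests on the Bertoin–Yor formula for the negative moments of the denominator. We prove the full theorem, including its converse, without that formula. One elementary identity, applied to the numerator at order $s$ and to the denominator at order $1-s$, shows that the ratio has hazard rate $1$. The moment formula then follows from the factorization.

## 1. The theorem

Let $\xi$ be a possibly killed subordinator, equal to $+\infty$ after killing. Thus $\mathbb E e^{-u\xi_t}=e^{-t\phi(u)}$ for $u>0$, where

$$
\phi(u)=q+bu+\int_0^\infty(1-e^{-ur})\,\nu(dr),\qquad q,b\ge0,\quad \int(1\wedge r)\,\nu(dr)<\infty. \tag{1}
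$$

As usual, $\phi\equiv0$ is excluded, so $\phi>0$ on $(0,\infty)$.

Let $\Xi$ be a spectrally negative Lévy process (one without positive jumps) with finite mean $m$. Thus $\mathbb E e^{u\Xi_t}=e^{t\psi(u)}$ for $u\ge0$, where

$$
\psi(u)=\sigma u^2+mu+\int_{-\infty}^0(e^{ux}-1-ux)\,\Pi(dx),\qquad \sigma\ge0,\quad\int(|x|\wedge x^2)\,\Pi(dx)<\infty. \tag{2}
$$

The two processes are always taken to be independent. Write

$$
I_\phi=\int_0^\infty e^{-\xi_t}\,dt,\qquad I_\psi=\int_0^\infty e^{-\Xi_t}\,dt,\qquad C=\{u\in\mathbb C:\operatorname{Re}u>-1\}.
$$

**Theorem** (Patie [12, Theorem 2.2]).

**(i)** *Suppose that $\nu(dr)=f(r)\,dr$ with $f$ nonincreasing. Put $\sigma=b$ and $m=\phi(1)$, and let $\Pi$ be the image of $e^{-r}\big(f(r)\,dr-df(r)\big)$ under $r\mapsto-r$. Then (2) defines the Laplace exponent $\psi$ of a spectrally negative Lévy process with positive mean. It is analytic on $C$, and $\psi(-1)=-\phi(0)$.*

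**(ii)** *Conversely, let $\psi$ be of the form (2) with $m>0$, analytic on $C$, and with $\psi(-1)\le0$. Then*

$$
\phi(u)=-\psi(-1)+\sigma u+\int_0^\infty(1-e^{-ur})\,e^r\,\Pi(-\infty,-r)\,dr
$$

*is the Laplace exponent of a possibly killed subordinator.*

*In both cases the following hold.*

- **(a)** *$I_\phi/I_\psi$ is exponentially distributed with parameter $1$.*
- **(b)** *$\mathbb E I_\psi^{-n}=\prod_{k=1}^n\phi(k)$ for $n\ge1$, and these moments determine the law of $I_\psi$.*
- **(c)** *$I_\psi$ is a positive self-decomposable random variable.*

Patie calls the exponents constructed in (i) and (ii) $\psi_1$ and $\phi_{-1}$. We take the hypothesis of (ii) in its weakest sense: $\psi$ has an analytic continuation to $C$, and $\psi(-1)$ denotes its limit as $u\downarrow-1$.

## 2. Earlier proofs and what is new

Bertoin and Yor [3] showed that $I_\phi J$ is exponential for an independent variable $J$ with moments $\phi(1)\cdots\phi(n)$. Patie's theorem identifies $J$ in law with $1/I_\psi$. His proof first establishes $\psi(u)=u\phi(u+1)$. It then multiplies two quoted formulas,

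$$
\mathbb E I_\phi^n=\frac{n!}{\phi(1)\cdots\phi(n)},\qquad\qquad \mathbb E I_\psi^{-n}=m\,\frac{\psi(1)\cdots\psi(n-1)}{(n-1)!},
$$

due respectively to Carmona, Petit and Yor [7] and to Bertoin and Yor [4].

After substitution, the second formula is exactly the formula in (b), so this citation carries the main probabilistic work. Its shortest published proof known to me is [5, Theorem 3], which has three steps:

1. It proves that all negative moments are finite, using a Chernoff bound and a maximal inequality for $\Xi$.
2. It derives a recurrence for the negative moments, separately from the recurrence for $I_\phi$.
3. It obtains the initial value $\mathbb E I_\psi^{-1}=m$ by a limiting argument.

Later work places such identities in a more general theory. This includes Wiener–Hopf factorizations of exponential functionals [2, 11], Bohr–Mollerup characterizations [8] and Bernstein-gamma functions [13]; see the survey [10]. Those approaches use more machinery.

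**What is new here is the proof.** We establish (a) first, without knowing the value of any moment of $I_\psi$, and deduce (b). The observation is that $I_\phi$ at order $s\in(0,1)$ and $I_\psi$ at order $1-s$ fall under the *same* elementary identity for positive powers, and that $\phi(s)$ cancels between the two instances.

This removes all three steps above. The identity that is needed for $I_\phi$ anyway handles $I_\psi$ as well, and the only integrability estimate for the functionals is the one-line geometric series in the lemma below. Killing requires no separate argument. Parts (i) and (ii) come from a single application of Fubini's theorem.

The individual tools are known:

- The recurrence (3) goes back to [7] and, in greater generality, [9]. We prove it as in [5, Theorem 2] and [8, Proposition 2.2]. The accompanying finiteness statement is also known; see [2].
- Mellin uniqueness is used to turn recurrences into equations for measures in [8, Theorem 2.5].
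- Mellin transforms of ratios of exponential functionals appear in [1], in connection with the Pareto and arc-sine laws.
- The argument for (c) is Rivero's [14], as recalled in [12].

We assume no result about exponential functionals. Besides the Lévy–Khintchine formula and the strong Markov property, we use three textbook facts.

**F1.** If the integral in (2) converges at a real $u$, then $\mathbb E e^{u\Xi_t}=e^{t\psi(u)}$ [15, Theorem 25.17].

**F2.** A law whose moment generating function is finite near $0$ is determined by that function near $0$, and also by its moments [6, Section 30]. Consequently, two positive measures on $(0,\infty)$ coincide if their Mellin transforms $\int z^{s-1}\mu(dz)$ are finite and equal for $0<s<1$. (Weight by $z^{-1/2}$, normalize, and pass to $\log z$.)

**F3.** The Laplace transform of a positive measure is singular at the real point of its abscissa of convergence, when that abscissa is finite [16, Chapter II, Theorem 5b]. This is used only to interpret the analyticity hypothesis in (ii).

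## 3. Proof

### 3.1. One identity

**Lemma.** *Let $X$ be a possibly killed Lévy process and $I=\int_0^\infty e^{-X_t}\,dt$. Suppose that $\mathbb E e^{-pX_t}=e^{-ct}$ for all $t$, where $p,c>0$. If $I<\infty$ a.s., then, as an identity in $(0,\infty]$,*

$$
c\,\mathbb E I^p=p\,\mathbb E I^{p-1}. \tag{3}
$$

*If $p\le1$ and $\mathbb E e^{-X_t}\le1$ for all $t$, then $I<\infty$ a.s. and both sides of (3) are finite.*

*Proof.* Let $\zeta\in(0,\infty]$ be the lifetime of $X$, and put $R_t=\int_t^\infty e^{-X_v}\,dv$. If $I<\infty$, then $R$ is positive and absolutely continuous on $[0,\zeta)$, and it decreases from $I$ to $0$. By the chain rule,

$$
I^p=p\int_0^\zeta e^{-X_t}R_t^{\,p-1}\,dt .
$$

Given the past up to time $t$, on $\{t<\zeta\}$, the variable $e^{X_t}R_t$ has the law of $I$. Tonelli's theorem therefore gives $\mathbb E I^p=p\,\mathbb E I^{p-1}\int_0^\infty e^{-ct}\,dt$, which is (3).

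For the last assertion, use in turn the subadditivity of $x^p$, the Markov property and Jensen's inequality:

$$
\mathbb E I^p\le\sum_{k\ge0}\mathbb E\Big[\Big(\int_k^{k+1}e^{-X_t}dt\Big)^p\Big]=\sum_{k\ge0}e^{-ck}\,\mathbb E\Big[\Big(\int_0^1e^{-X_t}dt\Big)^p\Big]\le\sum_{k\ge0}e^{-ck}<\infty.\qquad\square
$$

### 3.2. Proof of (a), (b) and (c)

We check in §3.3 that, in both cases of the theorem, the integral in (2) converges for $\operatorname{Re}u\ge-1$ and

$$
\psi(u)=u\,\phi(u+1). \tag{4}
$$

Put $A=I_\phi$ and $B=I_\psi$.

**(a)** Fix $0<s<1$. By (4) and F1,

$$
\mathbb E e^{-(1-s)\Xi_t}=e^{-t(1-s)\phi(s)},\qquad \mathbb E e^{-\Xi_t}=e^{-t\phi(0)}\le1 .
$$

So the lemma applies to $\xi$ with $p=s$, and to $\Xi$ with $p=1-s$. It shows that $A$ and $B$ are a.s. finite and that

$$
\mathbb E A^s=\frac{s}{\phi(s)}\,\mathbb E A^{s-1},\qquad\quad \mathbb E B^{-s}=\phi(s)\,\mathbb E B^{1-s},
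$$

with all terms finite. Multiply these identities. By independence, $Z=A/B$ satisfies

$$
\mathbb E Z^s=s\,\mathbb E Z^{s-1}<\infty .
$$

Since $\mathbb E Z^s=s\int_0^\infty z^{s-1}\,\mathbb P(Z>z)\,dz$, this says that

$$
\int_0^\infty z^{s-1}\,\mathbb P(Z>z)\,dz=\int_0^\infty z^{s-1}\,\mathbb P(Z\in dz),\qquad 0<s<1 .
$$

By F2, $\mathbb P(Z\in dz)=\mathbb P(Z>z)\,dz$. Thus $G(z)=\mathbb P(Z>z)$ solves $G(z)=1-\int_0^zG(v)\,dv$, and so $G(z)=e^{-z}$.

**(b)** Applying (3) to $\xi$ with $p=1,\dots,n$ gives $\mathbb E A^n=n!/\prod_{k=1}^n\phi(k)$. By (a) and independence, $\mathbb E A^n\,\mathbb E B^{-n}=n!$. Hence $\mathbb E B^{-n}=\prod_{k=1}^n\phi(k)$.

Since $\phi$ is concave and nonnegative, this product is at most $n!\,\phi(1)^n$. So $1/B$ has a finite moment generating function near $0$, and F2 shows that its moments determine its law.

**(c)** For $y>0$, let $T=\inf\{t:\Xi_t>y\}$. Then $T<\infty$ because $B<\infty$, and $\Xi_T=y$ because there are no positive jumps. By the strong Markov property,

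$$
B=\int_0^Te^{-\Xi_t}\,dt+e^{-y}B',
$$

where $B'$ has the law of $B$ and is independent of the integral. As $y>0$ is arbitrary, $B$ is self-decomposable.

### 3.3. Proof of (i), (ii) and (4)

Let $\phi$ be of the form (1) with any Lévy density $f$. Suppose that $\sigma$, $m$ and a measure $\Pi$ on $(-\infty,0)$ satisfy

$$
\sigma=b,\qquad m=\phi(1),\qquad \Pi(-\infty,-r)=e^{-r}f(r)\quad(r>0). \tag{5}
$$

Since $e^{ux}-1-ux=\int_0^{-x}u(1-e^{-ur})\,dr$, interchanging the integrals gives

$$
\int_{-\infty}^0(e^{ux}-1-ux)\,\Pi(dx)=\int_0^\infty u(1-e^{-ur})\,\Pi(-\infty,-r)\,dr. \tag{6}
$$

For real $u$ the integrands are nonnegative, so (6) holds for every $\sigma$-finite $\Pi$. Under (5) it holds with absolute convergence for all $\operatorname{Re}u\ge-1$, because there $|1-e^{-ur}|\,e^{-r}\le\min(2,|u|r)$.

On the other hand, (1) gives

$$
\phi(u+1)=\phi(1)+bu+\int_0^\infty(1-e^{-ur})\,e^{-r}f(r)\,dr .
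$$

Multiplying by $u$ and comparing with (2) and (6) shows that **(5) implies (4)**. Parts (i) and (ii) amount to solving (5) in the two directions.

**(i)** Take $f$ right-continuous. The function $e^{-r}f(r)$ decreases to $0$, so it is the tail of the positive measure

$$
-d\big(e^{-r}f(r)\big)=e^{-r}\big(f(r)\,dr-df(r)\big).
$$

Thus (5) holds, and hence (4). Convergence of (6) at $u=1$ is equivalent to $\int(|x|\wedge x^2)\,\Pi(dx)<\infty$. So $\psi$ is the Laplace exponent of a spectrally negative Lévy process with mean $\phi(1)>0$. Since $\phi$ is analytic in the right half-plane, (4) shows that $\psi$ is analytic on $C$. It also gives $\psi(-1)=-\phi(0)$.

**(ii)** The function $\psi$ differs from the Laplace transform $\int_{(-\infty,-1)}e^{ux}\,\Pi(dx)$ by an entire function. By F3, formula (2) therefore holds on $C$. By monotone convergence it also holds at $u=-1$.

Put $f(r)=e^r\,\Pi(-\infty,-r)$. Then (6) at $u=-1$ gives

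$$
\psi(-1)=\sigma-m+\int_0^\infty(1-e^{-r})f(r)\,dr .
$$

In particular $\int(1\wedge r)f(r)\,dr<\infty$. So the stated $\phi$ is of the form (1), with $q=-\psi(-1)\ge0$ and $b=\sigma$. The same display says that $\phi(1)=m>0$. Thus (5) holds, and hence (4). This completes the proof of the theorem. $\blacksquare$

**Remark.** In (i) we used only that $e^{-r}f(r)$ is nonincreasing. With this weaker hypothesis, (i) and (ii) are mutually inverse correspondences, both described by (5).

## References

1. L. Alili, C. Bartholmé, L. Chaumont, P. Patie, M. Savov and S. Vakeroudis, *On Doney's striking factorization of the arc-sine law*, arXiv:1905.12128.
2. J. Arista and V. Rivero, *Implicit renewal theory for exponential functionals of Lévy processes*, arXiv:1510.01809.
3. J. Bertoin and M. Yor, *On subordinators, self-similar Markov processes and some factorizations of the exponential variable*, Electron. Commun. Probab. 6 (2001), 95–106.
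4. J. Bertoin and M. Yor, *On the entire moments of self-similar Markov processes and exponential functionals of Lévy processes*, Ann. Fac. Sci. Toulouse Math. (6) 11 (2002), 33–45.
5. J. Bertoin and M. Yor, *Exponential functionals of Lévy processes*, Probab. Surv. 2 (2005), 191–212.
6. P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.
7. P. Carmona, F. Petit and M. Yor, *On the distribution and asymptotic results for exponential functionals of Lévy processes*, in Exponential Functionals and Principal Values Related to Brownian Motion, Bibl. Rev. Mat. Iberoamericana, 1997.
8. F. Hirsch and M. Yor, *On the Mellin transforms of the perpetuity and the remainder variables associated to a subordinator*, Bernoulli 19 (2013), 1350–1377.
9. K. Maulik and B. Zwart, *Tail asymptotics for exponential functionals of Lévy processes*, Stochastic Process. Appl. 116 (2006), 156–177.
10. M. Minchev and M. Savov, *Recent developments in exponential functionals of Lévy processes*, arXiv:2510.19114.
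11. J. C. Pardo, P. Patie and M. Savov, *A Wiener–Hopf type factorization for the exponential functional of Lévy processes*, arXiv:1105.0062.
12. P. Patie, *A refined factorization of the exponential law*, Bernoulli 17 (2011), 814–826.
13. P. Patie and M. Savov, *Bernstein-gamma functions and exponential functionals of Lévy processes*, Electron. J. Probab. 23 (2018), no. 75, 1–101.
14. V. Rivero, *A law of iterated logarithm for increasing self-similar Markov processes*, Stoch. Stoch. Rep. 75 (2003), 443–472.
15. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
16. D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
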